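\documentclass{amsart}
\usepackage{amssymb}

\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exs}[equation]{Examples}
\newtheorem{nota}[equation]{Notation}

\begin{document}

\title{Operator ideals and the Bott class in negative $K$-theory}
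\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cK$ be the ring of compact operators and $I\subset\cK$ an operator ideal. For $j\ge1$ consider the index map
\[
K_{-2j}(I)\to K_{-2j}(\cK)=\Z.
\]
It is known to be an isomorphism for the Schatten ideals, and it is zero for the ideal of finite rank operators. We determine where the transition occurs. We prove that the index map is nonzero for some $j$ if and only if it is onto for $j=1$, and that this happens if and only if $I$ contains the diagonal operator with entries $2^{-n}$. If in addition $I$ is closed under tensor products, then $K_{-2}(I)=\Z$ and the index map is onto for every $j$. Like Corti\~nas and Tartaglia, we detect classes by a Chern character. We evaluate this character on a complexified torus, where it is controlled by the growth of a plurisubharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

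Let $\cB$ be the ring of bounded operators in a separable, infinite dimensional complex Hilbert space. By an \emph{operator ideal} we mean a two-sided ideal $I$ of $\cB$ other than $0$ and $\cB$. Every such ideal lies between the ideal $\cF$ of finite rank operators and the ideal $\cK$ of compact operators. These two extremes have different negative algebraic $K$-theory. The ring $\cF$ is a filtering union of matrix algebras, so $K_n(\cF)=0$ for $n<0$. On the other hand, Karoubi showed that the negative $K$-theory of $\cK$ is its topological $K$-theory (\cite{kar}; see also \cite{sw}). In particular $K_{-2j}(\cK)\cong\Z$. Thus each operator ideal comes with \emph{index maps}
\begin{equation}\label{intro:ind}
\ind:K_{-2j}(I)\to K_{-2j}(\cK)\cong\Z\qquad(j\ge1).
\end{equation}
We say that $I$ has a \emph{Bott class} in degree $-2j$ if \eqref{intro:ind} is onto. In concrete terms, this means that some idempotent matrix of Laurent polynomials in $2j$ variables, which is scalar modulo $I$, has Chern number one on the torus $\T^{2j}$.

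The groups $K_0(I)=\Z$ and $K_{-1}(I)=0$ are the same for all $I$ (see \cite{kar}, \cite{friendly}), so $-2$ is the largest nonpositive degree in which the choice of ideal can matter. By work of Wodzicki \cite{wod}, Cuntz and Thom \cite{cuth}, and Corti\~nas and Thom \cite{CT}, the maps \eqref{intro:ind} are isomorphisms for the Schatten ideals $\cL^p$, and more generally for the sub-harmonic ideals of \cite[Def. 6.5.1]{CT}. This is what makes Schatten ideals useful as coefficients for group rings. Yu \cite{yu} proved that the $K$-theory assembly map with coefficients in $\bigcup_p\cL^p$ is rationally injective for every group. Corti\~nas and Tartaglia \cite{cota} reproved this by showing that the Chern character followed by the operator trace identifies the homotopy $K$-theory of $\cL^1$, tensored with $\C$, with the periodic cyclic homology of $\C$.

All the ideals covered by these results contain an operator whose singular values decay no faster than a power of $n$. This leaves open which of the smaller ideals have a Bott class. To our knowledge it was not even decided whether every $I\ne\cF$ has one. Our main result answers this.

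\begin{thm}\label{intro:main}
The following are equivalent for an operator ideal $I$.
\begin{itemize}
\item[i)] The index map $K_{-2j}(I)\to\Z$ is nonzero for some $j\ge1$.
\item[ii)] The index map $K_{-2}(I)\to\Z$ is onto.
\item[iii)] The operator $\diag(2^{-n})_{n\ge1}$ belongs to $I$.
\end{itemize}
\end{thm}

Call $I$ \emph{multiplicative} if $S\otimes T\in I$ whenever $S,T\in I$. For such ideals we prove more.

\begin{thm}\label{intro:mult}
Let $I$ be a multiplicative operator ideal. If $\diag(2^{-n})\in I$, then the index map is an isomorphism $K_{-2}(I)\cong\Z$, and it is onto in every even negative degree. Otherwise it vanishes in every even negative degree.
\end{thm}

The first alternative holds, for example, for the ideal of operators with rapidly decreasing singular values, which is not sub-harmonic. The second holds for ideals strictly larger than $\cF$ (Examples \ref{exs}). We also find exactly which ideals $I$ can accommodate the higher indices of the group $\Z^2$ (Corollary \ref{cor:group}).

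Two questions are not settled here. We do not compute the kernel of \eqref{intro:ind}, except in degree $-2$ under the hypothesis of Proposition \ref{prop:inj}. And for a fixed $j\ge2$ and an ideal which is not multiplicative, there is a gap between our necessary condition for a Bott class, that $\diag(e^{-n})\in I$, and our sufficient condition, that $\diag(e^{-n^{1/j}})\in I$.

The proof of i)$\Rightarrow$iii) has a point in common with \cite{cota}: both pass to an ideal which has a trace, and compute with a Chern character. There the passage is by nilinvariance. Here we truncate an idempotent to its $n$ largest singular values. The truncation remains close to an idempotent on a complex neighborhood of the torus, whose logarithmic width $R$ is proportional to $\log(1/s_{n+1})$. We show that the Chern number is then $O((n/R)^j)$. The last step is the integration by parts of Chern, Levine and Nirenberg \cite{cln}. For $I=\cF$ one recovers the known fact that an idempotent matrix of scalar Laurent polynomials has no Chern numbers; see \cite{cmst} and \cite{read} for its role in the theory of flat bands. For iii)$\Rightarrow$ii) we cut off the Hardy projection of the real line. Making an operator of index type finite range is the usual way to build higher indices. The point here is to use sharp cutoffs, so that every error has an analytic kernel. The injectivity in Theorem \ref{intro:mult} adapts an argument which Drinfeld \cite{dri} used for $K_{-1}$ of henselian rings; compare Aoki's work \cite{aoki} on $K_{-1}$ of Banach rings.

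\smallskip

The paper is arranged as follows. In Section \ref{sec:ind} we introduce a scale of small ideals and describe the index map as a Chern number. Section \ref{sec:chern} contains the bound for Chern numbers of holomorphic idempotents (Proposition \ref{prop:bound}) and its consequence for singular values (Proposition \ref{prop:nec}). In Section \ref{sec:bott} we construct a Bott class with geometrically decaying coefficients. Theorems \ref{intro:main} and \ref{intro:mult} are proved in Section \ref{sec:main}, as Theorems \ref{thm:main} and \ref{thm:mult}.

\begin{nota}
Rings need not be unital. We identify the group ring $A[\Z^d]$ with the ring of Laurent polynomials in $z_1,\dots,z_d$, and write $\T\subset\C$ for the unit circle. The singular values of a compact operator are $s_1(T)\ge s_2(T)\ge\dots$; thus $s_{n+1}(T)$ is the distance from $T$ to the operators of rank at most $n$. By Calkin's theorem \cite{calkin}, if $T\in I$ and $s_n(S)=O(s_n(T))$, then $S\in I$. In particular it makes sense to say that an operator between any two separable Hilbert spaces lies in $I$, and $I$ is closed under adjoints and finite direct sums. We write $I\otimes J\subset I'$ to mean that $S\otimes T\in I'$ for all $S\in I$ and $T\in J$. The trace on finite matrices is denoted $\tr$.
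\end{nota}

\section{Operator ideals and the index map}\label{sec:ind}
\numberwithin{equation}{subsection}

\subsection{Counting singular values}
For $T\in\cK$ and $t\in\R$, let $\nu_T(t)$ be the number of $n$ such that $s_n(T)>e^{-t}$. For $a>0$ put
\[
\cE_a=\{T\in\cK:\nu_T(t)=O(t^a)\text{ as }t\to\infty\}.
\]
Equivalently, $T\in\cE_a$ if $s_n(T)=O(\exp(-cn^{1/a}))$ for some $c>0$. Thus $\cE_1$ consists of the operators whose singular values decay at least geometrically.

\begin{lem}\label{lem:ideals}
Let $a,b>0$.
\begin{itemize}
\item[i)] $\cE_a$ is an operator ideal, and $\cE_a\otimes\cE_b\subset\cE_{a+b}$.
\item[ii)] Suppose that an operator ideal $I$ contains an operator $T$ with $\nu_T(t)\ge ct^a$ for some $c>0$ and all large $t$. Then $\cE_a\subset I$.
\end{itemize}
In particular $\cE_1\subset I$ if and only if $\diag(2^{-n})\in I$.
\end{lem}

\begin{proof}
We have $\nu_{S+T}(t)\le\nu_S(t+1)+\nu_T(t+1)$. If $S$, $T$, $X$ and $Y$ are contractions, then $\nu_{XTY}\le\nu_T$ and $\nu_{S\otimes T}\le\nu_S\nu_T$. Multiplying an operator by a nonzero scalar translates its counting function. This proves i).

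For ii), let $S\in\cE_a$ and let $T'\in I$ be the direct sum of $k$ copies of $T$. Then $\nu_{T'}=k\nu_T$. So if $k$ is large enough, $\nu_S(t)\le\nu_{T'}(t)$ for all large $t$. It follows that $s_n(S)\le s_n(T')$ for all large $n$, and hence $S\in I$.
\end{proof}

\subsection{The index map as a Chern number}
Let $A$ be a ring and $d\ge1$. By Bass' definition \cite[Ch. XII]{bass}, $K_{-d}(A)$ is the quotient of $K_0(A[\Z^d])$ by the images of the $K_0$-groups of $2d$ subrings. These are obtained by requiring one of the variables to occur only with nonnegative, or only with nonpositive, exponents. Every extension of rings gives a long exact sequence of $K$-groups in nonpositive degrees.

Let $I$ be an operator ideal and $d=2j$. Restricting Laurent polynomials to the torus gives a map
\begin{equation}\label{map:torus}
K_0(I[\Z^d])\to K_0(C(\T^d,\cK))=K^0(\T^d).
\end{equation}
For $x\in K_0(I[\Z^d])$ we write
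\[
\Ch(x)=\int_{\T^d}ch(x)\in\Z
\]
for the Chern character of its image, evaluated on the fundamental class. When $I\subset\cL^1$ this is, up to normalization, the composite of the Chern character in cyclic homology with the operator trace. If $x$ comes from one of the $2d$ subrings above, then its image in $K^0(\T^d)$ extends over the product of a disk with $\T^{d-1}$, and so $\Ch(x)=0$. Thus $\Ch$ induces a homomorphism
\begin{equation}\label{map:ind}
\ind:K_{-d}(I)\to\Z,
\end{equation}
which is natural for inclusions of ideals. We take this as our definition of the index map. By Karoubi's theorem $K_{-d}(\cK)$ is infinite cyclic, and Corollary \ref{cor:bott} will show that \eqref{map:ind} is onto for $I=\cK$. Hence it is an isomorphism in that case, and \eqref{map:ind} agrees with \eqref{intro:ind} up to sign.

\section{Chern numbers of holomorphic idempotents}\label{sec:chern}
\numberwithin{equation}{section}

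Throughout this section $d=2j\ge2$. We use logarithmic coordinates $z_a=\exp(\zeta_a)$, $\zeta_a=x_a+i\theta_a$, on $(\C^\times)^d$, and write $\partial_a=\partial/\partial\zeta_a$. For $R>0$ put
\[
\Omega_R=\{z\in(\C^\times)^d:|x_a|<R\text{ for all }a\}.
\]
If $f:\Omega_R\to M_N(\C)$ is a continuous family of idempotents, we write $\Ch(f)$ for the Chern number of the bundle $\im f$ on $\T^d$. By homotopy invariance, it may be computed on any of the tori on which $x$ is constant. If $\Phi$ is a $d\times d$ matrix, $\sigma_k(\Phi)$ denotes the sum of its principal $k\times k$ minors.

\begin{lem}\label{lem:pointwise}
Let $f:\Omega_R\to M_N(\C)$ be holomorphic, with $f^2=f$. Put
\[
h=f^*f+(1-f)^*(1-f),\qquad\phi=\log\det(2h),\qquad\Phi_{ab}=\bar\partial_a\partial_b\phi.
\]
Then $\phi\ge0$, the matrix $\Phi$ is positive semidefinite, and for every $x\in(-R,R)^d$ we have
\[
|\Ch(f)|\le(2\pi)^{-j}\int_{\T^d}\sigma_j(\Phi(x+i\theta))\,d\theta.
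\]
\end{lem}

\begin{proof}
Since $\|v\|\le\|fv\|+\|(1-f)v\|$, we have $h\ge1/2$, and so $\phi\ge0$. Consider the holomorphic family of injective maps
\[
Y:\C^N\to\C^N\oplus\C^N,\qquad Yv=(fv,(1-f)v).
\]
We have $h=Y^*Y$, and $\Pi=Yh^{-1}Y^*$ is the orthogonal projection onto $\im Y=\im f\oplus\im(1-f)$. Thus $\Pi=p\oplus q$, where $p$ and $q$ are the orthogonal projections onto $\im f$ and $\im(1-f)$. Using that $\partial_aY^*=0$, we obtain
\begin{gather*}
\partial_b\Pi=(1-\Pi)(\partial_bY)h^{-1}Y^*,\qquad
\partial_b\phi=\tr(h^{-1}Y^*\partial_bY),\\
\Phi_{ab}=\tr\big(h^{-1}(\partial_aY)^*(1-\Pi)\partial_bY\big)=\tr\big((\partial_a\Pi)^*\partial_b\Pi\big).
\end{gather*}
Put $\beta_a=\partial_ap$ and $H_{ab}=\tr(\beta_a^*\beta_b)$. The first formula shows that $\beta_a=(1-p)\beta_ap$. The last shows that $\Phi$ is the sum of $H$ and the analogous Gram matrix for $q$. Therefore
\begin{equation}\label{eq:HPhi}
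0\le H\le\Phi.
\end{equation}

Let $\beta=\sum_a\beta_a\,d\zeta_a$. Then $dp=\beta+\beta^*$ and $p(dp)^{2j}=(\beta^*\beta)^j$. On a torus where $x$ is constant we have $d\zeta_a=i\,d\theta_a$. So the Chern--Weil formula gives
\begin{equation}\label{eq:cw}
|\Ch(f)|=\frac1{(2\pi)^jj!}\Big|\int_{\T^d}\Theta\,d\theta\Big|,
\end{equation}
where
\[
\Theta=\sum_{\sigma\in S_d}\sgn(\sigma)\tr\big(\beta_{\sigma(1)}^*\beta_{\sigma(2)}\cdots\beta_{\sigma(d-1)}^*\beta_{\sigma(d)}\big).
\]
For a subset $J=\{a_1<\dots<a_j\}$ of $\{1,\dots,d\}$ put
\[
\xi_J=\sum_{\rho\in S_j}\sgn(\rho)\,\beta_{a_{\rho(1)}}\otimes\dots\otimes\beta_{a_{\rho(j)}}.
\]
Its Hilbert--Schmidt norm is given by $\|\xi_J\|_2^2=j!\det H_J$, where $H_J$ is the principal submatrix with indices in $J$. There is a cyclic permutation $\gamma$ of the factors of $(\C^N)^{\otimes j}$ such that $\tr(X_1\cdots X_j)=\tr(\gamma(X_1\otimes\dots\otimes X_j))$ for all matrices $X_1,\dots,X_j$. Group the terms of $\Theta$ according to the set $J=\{\sigma(1),\sigma(3),\dots,\sigma(d-1)\}$, and write $J^c$ for its complement. We get
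\[
\Theta=\sum_J\pm\tr(\gamma\,\xi_J^*\xi_{J^c}).
\]
Since $\gamma$ is unitary, the Cauchy--Schwarz inequality and \eqref{eq:HPhi} give
\[
|\Theta|\le\sum_J\frac{\|\xi_J\|_2^2+\|\xi_{J^c}\|_2^2}2=j!\,\sigma_j(H)\le j!\,\sigma_j(\Phi).
\]
Substituting this in \eqref{eq:cw} proves the lemma.
\end{proof}

\begin{prop}\label{prop:bound}
There is a constant $C_d$, depending only on $d$, with the following property. If $f:\Omega_R\to M_N(\C)$ is a holomorphic family of idempotents and $\|f\|\le\exp(L)$ for some $L\ge1$, then
\[
|\Ch(f)|\le\Big(\frac{C_dNL}{R^2}\Big)^j.
\]
\end{prop}

\begin{proof}
In this proof $C$ and $c$ stand for positive constants depending only on $d$. Let $\phi$ be as in Lemma \ref{lem:pointwise}. We have $\|2h\|\le10\exp(2L)$, whence
\[
0\le\phi\le5NL.
\]
Put $\omega=i\sum_ad\zeta_a\wedge d\bar\zeta_a$ and $\vartheta=i\partial\bar\partial\phi$. Both are closed, nonnegative $(1,1)$-forms, and $\vartheta^k\wedge\omega^{d-k}$ is a positive constant multiple of $\sigma_k(\Phi)\,dx\,d\theta$. For $0\le k\le j$ set
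\[
R_k=R\Big(1-\frac{k+1}{2j+2}\Big),\qquad m_k=\int_{\Omega_{R_k}}\vartheta^k\wedge\omega^{d-k}.
\]
Then $m_0\le CR^d$. For $1\le k\le j$, choose a smooth function $\chi$ of $x$ alone, with $0\le\chi\le1$, which equals $1$ on $\Omega_{R_k}$, has compact support in $\Omega_{R_{k-1}}$, and has second derivatives bounded by $CR^{-2}$. Thus $i\partial\bar\partial\chi\le CR^{-2}\omega$. A product of $d$ nonnegative $(1,1)$-forms is nonnegative. So Stokes' theorem gives
\[
m_k\le\int\chi\,\vartheta^k\wedge\omega^{d-k}
=\int\phi\;i\partial\bar\partial\chi\wedge\vartheta^{k-1}\wedge\omega^{d-k}
\le\frac{CNL}{R^2}\,m_{k-1}.
\]
Hence $m_j\le(CNL/R^2)^jR^d$. On the other hand $R_j=R/2$, and integrating the inequality of Lemma \ref{lem:pointwise} over $x$ yields $m_j\ge cR^d|\Ch(f)|$.
\end{proof}

We now apply this to idempotents with operator coefficients. Let $g$ be the power series
\begin{equation}\label{eq:g}
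g(y)=(1+4y)^{-1/2}-1=\sum_{n\ge1}(-1)^n\binom{2n}ny^n.
\end{equation}
If $u$ is an element of a unital Banach algebra and $\|u^2-u\|\le1/8$, we put
\[
\hat u=\tfrac12+(u-\tfrac12)\big(1+g(u^2-u)\big).
\]
This is an idempotent, because $(u-\frac12)^2=\frac14(1+4(u^2-u))$. It depends holomorphically on $u$, it equals $u$ if $u$ is an idempotent, and $\|\hat u\|\le\frac12+\sqrt2(\|u\|+\frac12)$.

\begin{prop}\label{prop:nec}
Let $I$ be an operator ideal. If there is $x\in K_0(I[\Z^d])$ with $\Ch(x)\ne0$, then $\cE_1\subset I$.
\end{prop}

\begin{proof}
Write $x=[e]-[e_0]$, where $e_0$ is a diagonal $r\times r$ matrix of zeros and ones, and
\[
e=e_0+\sum_{m\in S}a_mz^m
\]
is an idempotent, with $S\subset\Z^d$ finite and $a_m\in M_r(I)$. We regard $e_0$ and the $a_m$ as operators in the direct sum of $r$ copies of the Hilbert space. Choose $D\ge1$ with $|m_1|+\dots+|m_d|\le D$ for all $m\in S$, and put
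\begin{gather*}
T=\bigoplus_{m\in S}a_m\in I,\qquad A=1+|S|+\sum_{m\in S}\|a_m\|,\\
B=4C_d|S|(D+\log5A).
\end{gather*}
Fix $n\ge1$ and let $R=Bn+1$. We claim that
\begin{equation}\label{eq:claim}
s_{n+1}(T)>\frac{\exp(-2DR)}{32A^2}.
\end{equation}
As $A$, $B$ and $D$ do not depend on $n$, this implies that $\nu_T(t)\ge ct$ for some $c>0$ and all large $t$. The proposition then follows from Lemma \ref{lem:ideals} ii).

Suppose that \eqref{eq:claim} fails, and put $\delta=s_{n+1}(T)$. For each $m\in S$ choose an operator $b_m$ of rank at most $n$ with $\|a_m-b_m\|\le\delta$. Set
\[
f=e_0+\sum_{m\in S}b_mz^m,\qquad e_t=e+t(f-e)\quad(0<t\le1).
\]
On $\Omega_R$ we have $\|e\|\le A\exp(DR)$ and $\|f-e\|\le A\delta\exp(DR)$. Since $e^2=e$ and $\delta\le1$, it follows that
\[
\|e_t^2-e_t\|\le4A^2\delta\exp(2DR)\le1/8.
\]
Thus the $\hat e_t$ form a homotopy of idempotents from $e$ to $\hat f$, all congruent to $e_0$ modulo compact operators. Moreover $\hat f$ is holomorphic on $\Omega_R$, and $\|\hat f\|\le5A\exp(DR)$.

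Let $V$ be the span of the ranges of the $b_m$ and the $b_m^*$ and of the images of these ranges under $e_0$. Its dimension $N$ is at most $4|S|n$. The operators $f(z)$ and $e_0$ preserve $V$ and $V^\perp$, and agree on $V^\perp$. Hence the same is true of $\hat f(z)$ and $e_0$. So the image of $x$ in $K^0(\T^d)$ is $[\hat f|_V]-[e_0|_V]$, and $\Ch(x)=\Ch(\hat f|_V)$. Because $R\ge1$, we may apply Proposition \ref{prop:bound} with $L=R(D+\log5A)$. We obtain
\[
|\Ch(x)|\le(Bn/R)^j<1.
\]
This is impossible, since $\Ch(x)$ is a nonzero integer.
\end{proof}

\section{A Bott class with geometric decay}\label{sec:bott}

Let $P$ be the Hardy projection of $L^2(\R)$, that is, the orthogonal projection onto the functions whose Fourier transform is supported in $[0,\infty)$. We have
\[
(Pv)(x)=\tfrac12v(x)+\frac i{2\pi}\,\mathrm{p.v.}\!\int_\R\frac{v(y)}{x-y}\,dy.
\]
If $F\subset\R$ is measurable, $1_F$ denotes multiplication by its characteristic function.

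\begin{lem}\label{lem:far}
Let $J\subset\R$ be a bounded interval and $F\subset\R$ a measurable set at positive distance from $J$. Then $1_JP1_F$ and $1_FP1_J$ lie in $\cE_1$.
\end{lem}

\begin{proof}
Let $\delta$ be the distance. After subdividing $J$ we may assume that its length is at most $\delta$. Let $x_0$ be its midpoint. For $x\in J$ and $y\in F$ we have $|x-x_0|\le|y-x_0|/2$, and therefore
\[
\Big|\frac1{x-y}+\sum_{k=0}^{n-1}\frac{(x-x_0)^k}{(y-x_0)^{k+1}}\Big|\le\frac{2^{1-n}}{|y-x_0|}.
\]
The sum is the kernel of an operator of rank at most $n$, and $1/|y-x_0|$ is square integrable on $J\times F$. Hence $s_{n+1}(1_JP1_F)=O(2^{-n})$. The second operator is the adjoint of the first.
\end{proof}

\begin{prop}\label{prop:bott}
There is a class $b\in K_0(\cE_1[\Z^2])$ with $\Ch(b)=1$.
\end{prop}

\begin{proof}
We work in the Hilbert space $L^2[0,1]$. For $m\in\Z$, let $\tau_m$ be the isometry onto $L^2[m,m+1]\subset L^2(\R)$ given by translation, and put $A_m=\tau_0^*P\tau_m$. Since $P$ is self-adjoint and commutes with translations, $\tau_a^*P\tau_{a+m}=A_m$ and $A_m^*=A_{-m}$. Set
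\[
e(z)=A_{-1}z^{-1}+A_0+A_1z\in\cB[z,z^{-1}].
\]

We first show that $e^2-e$ has coefficients in $\cE_1$. Using $P^2=P$, we find that its coefficients of $1$, $z$ and $z^2$ are respectively
\[
-\tau_0^*P\,1_{\R\setminus[-1,2]}\,P\tau_0,\qquad
-\tau_0^*P\,1_{\R\setminus[0,2]}\,P\tau_1,\qquad
\tau_0^*P\,1_{[1,2]}\,P\tau_2.
\]
The first is in $\cE_1$ by Lemma \ref{lem:far}. For the second, note that $(2,\infty)$ is at positive distance from $[0,1]$, and that $(-\infty,0)$ is at positive distance from $[1,2]$. So it is a sum of two operators, each having a factor in $\cE_1$. For the third, cut $[1,2]$ at its midpoint and argue in the same way. The coefficients of $z^{-1}$ and $z^{-2}$ are the adjoints of those of $z$ and $z^2$.

It follows that
\[
u(z,w)=we(z)+1-e(z)
\]
is invertible in $(\cB/\cE_1)[\Z^2]$. Let $b\in K_0(\cE_1[\Z^2])$ be the image of $[u]$ under the boundary map. By naturality of the boundary map, the image of $b$ under \eqref{map:torus} is the index of $u$, regarded as an invertible element of $C(\T^2,\cB/\cK)$. We compute this index.

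For $0\le\theta\le2\pi$, let $P_\theta$ be the orthogonal projection of $L^2[0,1]$ onto the closed span of the functions $\exp(i(\theta+2\pi n)x)$, $n\ge0$. It is the conjugate of $P_0$ by multiplication by $\exp(i\theta x)$, and so depends norm continuously on $\theta$. We have $P_{2\pi}=P_0-Q$, where $Q$ is the projection onto the constant functions. The operator $P_\theta-\frac12$ is given by the principal value kernel
\[
\frac{\exp(i\theta t)}{1-\exp(2\pi it)},\qquad t=x-y\in[-1,1].
\]
As a function of $t$, this has simple poles at $m=-1,0,1$, with principal parts
\[
\frac i{2\pi}\,\frac{\exp(im\theta)}{t-m}.
\]
The sum of these three terms is the kernel of $e(\exp(i\theta))-\frac12$. Thus $P_\theta-e(\exp(i\theta))$ has a bounded kernel, and is compact. Hence the unitaries
\[
U(\theta,w)=wP_\theta+1-P_\theta
\]
lift $u(\exp(i\theta),w)$. In particular $u(1,w)$ has index zero, so $u$ has the same index as $v=u(z,w)u(1,w)^{-1}$. Now $v$ is a based loop of invertible elements of $C(\T,\cB/\cK)$. It lifts to the path $U(\theta,w)U(0,w)^{-1}$, which starts at $1$ and ends at
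\[
w^{-1}Q+1-Q.
\]
The index of such a loop is, up to sign, the image of the class of the endpoint under
\[
K_1^{\rm top}(C(\T,\cK))\cong K_0\big(C_0((0,2\pi)\times\T,\cK)\big)\to K^0(\T^2).
\]
Since $Q$ has rank one, the endpoint generates $K_1^{\rm top}(C(\T,\cK))=\Z$. So the index is a Bott generator, and $\Ch(b)=\pm1$. Replace $b$ by $-b$ if necessary.
\end{proof}

\begin{cor}\label{cor:bott}
Let $j\ge1$ and let $I\supset\cE_j$ be an operator ideal. Then $\ind:K_{-2j}(I)\to\Z$ is onto.
\end{cor}

\begin{proof}
By Lemma \ref{lem:ideals} i), the tensor product of operators defines a ring homomorphism from the $j$-th tensor power of $\cE_1[\Z^2]$ over $\C$ to $\cE_j[\Z^{2j}]$. Hence the $j$-fold external product of $b$ defines a class in $K_0(I[\Z^{2j}])$. The maps \eqref{map:torus} and the Chern character are compatible with external products, so this class has Chern number $1$.
\end{proof}

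\section{The index map of an operator ideal}\label{sec:main}

\begin{thm}\label{thm:main}
The following are equivalent for an operator ideal $I$.
\begin{itemize}
\item[i)] The map $\ind:K_{-2j}(I)\to\Z$ is nonzero for some $j\ge1$.
\item[ii)] The map $\ind:K_{-2}(I)\to\Z$ is onto.
\item[iii)] $\diag(2^{-n})\in I$.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem:ideals}, condition iii) says that $\cE_1\subset I$. It implies ii) by Corollary \ref{cor:bott}, and ii) clearly implies i). If i) holds, then $\Ch$ is nonzero on $K_0(I[\Z^{2j}])$, and iii) follows from Proposition \ref{prop:nec}.
\end{proof}

Next we consider injectivity. Write $\Gamma R$ for the ring of $\N\times\N$ matrices over a unital ring $R$ which have finitely many nonzero entries in each row and column. Let $M_\infty R\subset\Gamma R$ be the ideal of finite matrices, and $\Sigma R=\Gamma R/M_\infty R$. We use the following standard facts (see \cite{karper}, \cite{wag}, \cite{friendly}). One has $K_0(\Gamma R)=0$ and $K_0(\Sigma R)\cong K_{-1}(R)$. Under this isomorphism, the projection $K_0(R[z,z^{-1}])\to K_{-1}(R)$ is induced, up to sign, by the homomorphism which sends a Laurent polynomial to the class of its Toeplitz matrix.

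\begin{prop}\label{prop:inj}
Let $I$ be an operator ideal such that $I\otimes\cE_1\subset I$. Then $K_{-1}(\cK/I)=0$, and $\ind:K_{-2}(I)\to\Z$ is an isomorphism.
\end{prop}

\begin{proof}
Let $g$ be the series \eqref{eq:g}. We first show that for $X,Y\in\cB$,
\begin{equation}\label{eq:comm}
\|Y\|\le1/64\ \text{ and }\ [X,Y]\in I\quad\Longrightarrow\quad[X,g(Y)]\in I.
\end{equation}
Put $W=[X,Y]$ and $Z=64Y$. Then
\[
[X,g(Y)]=\sum_{k,l\ge0}c_{kl}\,64^{-k-l}Z^kWZ^l,\qquad|c_{kl}|\le4^{k+l+1}.
\]
This is the product of the row with entries $c_{kl}16^{-k-l}Z^k$, the diagonal operator with entries $2^{-k-l}W$, and the column with entries $2^{-k-l}Z^l$. The row and the column are bounded, since the norms of their entries are square summable. The diagonal operator is $W\otimes\Delta\otimes\Delta$, where $\Delta=\diag(2^{-k})\in\cE_1$; so it lies in $I$. This proves \eqref{eq:comm}.

Let $R=(\C\oplus\cK)/I$. Every element of $K_{-1}(\cK/I)$ is represented by a difference $[e]-[e_0]$, where $e_0$ is a scalar idempotent matrix and $e\in M_r(R[z,z^{-1}])$ is an idempotent congruent to $e_0$ modulo $\cK/I$. Let $T\in\Gamma(M_rR)$ be the Toeplitz matrix of $e$. It is a band matrix, and $y=T^2-T$ has finitely many nonzero entries, all in $M_r(\cK/I)$. Say $y$ is supported in the upper left $N\times N$ corner. Choose $N'\ge N$ such that $N'-N$ exceeds the band width of $T$, and let $T_{N'}$ be the upper left $N'\times N'$ corner of $T$. A matrix supported in the $N\times N$ corner commutes with $T$ if and only if it commutes with $T_{N'}$. In particular $[T_{N'},y]=0$.

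Lift $T_{N'}$ to a bounded operator $X$, and $y$ to a compact operator $Y$ supported in the $N\times N$ corner. As $\cF\subset I$, we may subtract a finite rank operator from $Y$ and so assume that $\|Y\|\le1/64$. Let $y'$ be the class of $g(Y)$ modulo $I$. It is supported in the $N\times N$ corner and satisfies $(1+y')^2(1+4y)=1$. By \eqref{eq:comm} it commutes with $T_{N'}$, and hence with $T$. Therefore
\[
T'=\tfrac12+(T-\tfrac12)(1+y')
\]
is an idempotent of $\Gamma(M_rR)$, and $T'-T$ is a finite matrix. Thus the image of $[e]$ in $K_0(\Sigma R)$ comes from $K_0(\Gamma R)=0$. The same holds for $[e_0]$, whose Toeplitz matrix is already an idempotent. Since $R\to\C$ is split, $K_{-1}(\cK/I)\to K_{-1}(R)$ is injective. We conclude that $K_{-1}(\cK/I)=0$.

By the long exact sequence, $K_{-2}(I)\to K_{-2}(\cK)$ is injective. The index map of $\cK$ is an isomorphism, so that of $I$ is injective. Finally, $I$ contains a rank one projection, so the hypothesis implies that $\cE_1\subset I$. Hence the index map is onto by Corollary \ref{cor:bott}.
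\end{proof}

\begin{thm}\label{thm:mult}
Let $I$ be a multiplicative operator ideal.
\begin{itemize}
\item[i)] If $\diag(2^{-n})\in I$, then $\ind:K_{-2j}(I)\to\Z$ is onto for all $j\ge1$, and is an isomorphism for $j=1$.
\item[ii)] If $\diag(2^{-n})\notin I$, then $\ind:K_{-2j}(I)\to\Z$ is zero for all $j\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Part ii) is contained in Theorem \ref{thm:main}. In case i) we have $\cE_1\subset I$, so $I\otimes\cE_1\subset I$ and Proposition \ref{prop:inj} applies. Moreover $I$ contains $T=\diag(2^{-n})^{\otimes j}$, and $\nu_T(t)\ge ct^j$ for some $c>0$ and all large $t$. Hence $\cE_j\subset I$ by Lemma \ref{lem:ideals} ii), and the index map is onto in degree $-2j$ by Corollary \ref{cor:bott}.
\end{proof}

\begin{exs}\label{exs}
The ideal $\bigcup_{a>0}\cE_a$ is multiplicative by Lemma \ref{lem:ideals}. So is the ideal $\bigcap_{p>0}\cL^p$ of operators with rapidly decreasing singular values. Both contain $\diag(2^{-n})$, so for both of them $K_{-2}=\Z$.

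The ideal $\cN=\bigcap_{a>0}\cE_a$ is multiplicative too. It contains the infinite rank operator $\diag(\exp(-2^n))$, but not $\diag(2^{-n})$. Hence all its index maps vanish. By Theorem \ref{thm:main}, the same is true of $\cE_a$ for every $a<1$, and of the ideal generated by $\diag(1/n!)$. For each such ideal $I$, the long exact sequence shows that $K_{-2j}(\cK)=\Z$ embeds in $K_{-2j}(\cK/I)$ for all $j\ge1$.
\end{exs}

Yu's theorem rests on the possibility of defining higher indices in the $K$-theory of the algebraic group ring with Schatten coefficients. Our last result says how far the coefficients can be shrunk for free abelian groups. Recall that $K_0(C^*(\Z^d)\otimes\cK)=K^0(\T^d)$.

\begin{cor}\label{cor:group}
Let $d\ge2$, let $I$ be an operator ideal, and consider the map
\[
K_0(I[\Z^d])\to K_0(C^*(\Z^d)\otimes\cK).
\]
If $\diag(2^{-n})\notin I$, its image consists of the classes of the trivial virtual bundles. If $\cE_{\lfloor d/2\rfloor}\subset I$, it is onto. In particular, for $d=2$ and $d=3$ it is onto if and only if $\diag(2^{-n})\in I$.
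\end{cor}

\begin{proof}
The Chern character identifies $K^0(\T^d)$ with $H^{\rm even}(\T^d,\Z)$. Thus a class is determined by its rank and by its Chern numbers on the coordinate subtori of positive even dimension. Restriction to such a subtorus is induced by setting the remaining variables equal to $1$, and so is defined on $K_0(I[\Z^d])$. If $\diag(2^{-n})\notin I$, all these Chern numbers vanish on $K_0(I[\Z^d])$ by Proposition \ref{prop:nec}. The trivial bundles come from $\cF\subset I$. This proves the first assertion.

For the second, note that $K^0(\T^d)$ is generated by the trivial line bundle and the external products of at most $\lfloor d/2\rfloor$ Bott generators in disjoint pairs of variables. By Proposition \ref{prop:bott} and the proof of Corollary \ref{cor:bott}, all of these come from $K_0(\cE_{\lfloor d/2\rfloor}[\Z^d])$.
\end{proof}

\end{document}
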